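\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{{\rm div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\low}{\leq_L}
\newcommand{\ai}{\underline{\alpha}}
\newcommand{\aii}{\overline{\alpha}}
\newcommand{\gd}{\gamma^\dagger}

\title{A short proof of a tangential cone criterion\\
for electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kindermann's sufficient criterion for the strong
tangential cone condition in electrical impedance tomography. The Taylor
remainders at two conductivities are energies of one and the same function,
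taken with two different weights, so they can be compared directly. The
argument needs fewer hypotheses than the original one and yields the optimal
constant.
\end{abstract}

\section{Introduction}
In electrical impedance tomography, as formulated by Calder\'on \cite{Ca80},
one seeks the conductivity $\gamma$ in
\begin{equation}\label{maineq}
 \div(\gamma\nabla u)=0\quad\text{in }\Omega,\qquad
 u=f\quad\text{on }\partial\Omega,
\end{equation}
from the Dirichlet-to-Neumann map $\Lambda_\gamma$. Here $\Omega\subset\R^n$
is a bounded Lipschitz domain. All conductivities in this paper are measurable
and satisfy
\begin{equation}\label{ellip}
 0<\ai\leq\gamma\leq\aii<\infty\qquad\text{a.e. in }\Omega.
\end{equation}
The forward operator is $F(\gamma):=\Lambda_\gamma-\Lambda_1$, and its values
are measured in a Hilbert--Schmidt norm $\|\cdot\|_Y$.

Convergence proofs for Landweber's method commonly assume the strong tangential
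cone condition \cite{HNS95,S95}. For an iterate $\gamma$ and the true
conductivity $\gd$, it reads
\begin{equation}\label{stc}\tag{stc}
 \|F(\gamma)-F(\gd)-F'[\gamma](\gamma-\gd)\|_Y
 \leq\eta\,\|F(\gamma)-F(\gd)\|_Y ,
\end{equation}
with $0<\eta<1$. Lechleiter and Rieder \cite{LeRi08} verified it for a
semidiscrete model by means of finite-dimensional stability. Kindermann
\cite{Ki} found a criterion that requires no discretization. His main result,
\cite[Theorem~5]{Ki}, is the following. Put $h:=\gamma-\gd$ and assume
$\|h/\gamma\|_\infty<1$ and $\|h/\gd\|_\infty<1$. Then \eqref{stc} holds if
\begin{equation}\label{crit}
 \|F'[\gd](h^2)\|_Y\leq\theta\,\|F'[\gd]h\|_Y
\end{equation}
with $\theta\leq\ai\,\eta/(4+\eta)$.

The proof in \cite{Ki} expresses one potential in terms of the other through a
resolvent, and factors the solution operator through an orthogonal projection.
From this it derives two estimates in the L\"owner order: one for the Taylor
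remainder \cite[Theorem~1]{Ki}, and one for the difference $F'[\gd]h-F'[\gamma]h$
\cite[Lemma~3]{Ki}. The first already has a short proof. It is a form of the
monotonicity inequalities of Kang, Seo, and Sheen \cite{KSS97} and Ikehata
\cite{Ik98}, which Harrach and Seo \cite[Lemma~2.1]{HaSe} obtain from an energy
identity by completing a square; see also \cite[Lemma~3.1]{HaU13} and
\cite[Lemma~2]{Ha26}. The shortest earlier route to the criterion that we know
uses this shortcut. It still needs the second estimate, because \eqref{crit}
involves the derivative at $\gd$ and \eqref{stc} the derivative at $\gamma$.

Our proof removes this step. If $w$ is the difference of the two potentials,
the Taylor remainders at $\gamma$ and at $\gd$ are, up to sign,
\[
 \int_\Omega\gd|\nabla w|^2\,dx\qquad\text{and}\qquad
 \int_\Omega\gamma|\nabla w|^2\,dx .
\]
A change of base point therefore costs only the factor
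$\|\gd/\gamma\|_\infty$. No resolvent, projection, or estimate for a difference
of derivatives is needed. The energy identity is classical, and such identities
are a standard tool in size estimates for inclusions \cite{KSS97,ARS00}. The
absorption by the triangle inequality at the end of the proof is taken from
\cite{Ki}. What we add is the use of the two weights to change the base point
in the cone condition.

The complete proof consists of Lemma~\ref{norm} and Theorems~\ref{energy}
and~\ref{main}, and it relies only on the weak form of \eqref{maineq}. It
replaces $4+\eta$ by $2+\eta$ and does not use the assumption
$\|h/\gd\|_\infty<1$. Proposition~\ref{sharp} shows that the new constant is
optimal.

\section{Setting and operator estimates}
All functions are real. For $f\in H^{\frac12}(\partial\Omega)$, let
$u_{\gamma,f}\in H^1(\Omega)$ be the function with trace $f$ such that
\begin{equation}\label{weak}
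 \int_\Omega\gamma\nabla u_{\gamma,f}\cdot\nabla w\,dx=0
 \qquad\text{for all }w\in H^1_0(\Omega).
\end{equation}
The Dirichlet-to-Neumann map and its derivative in a direction
$k\in L^\infty(\Omega)$ are the symmetric operators
$H^{\frac12}(\partial\Omega)\to H^{-\frac12}(\partial\Omega)$ given by
\begin{align*}
 \langle\Lambda_\gamma f,g\rangle
 &=\int_\Omega\gamma\,\nabla u_{\gamma,f}\cdot\nabla u_{\gamma,g}\,dx,\\
 \langle(F'[\gamma]k)f,g\rangle
 &=\int_\Omega k\,\nabla u_{\gamma,f}\cdot\nabla u_{\gamma,g}\,dx .
\end{align*}
As in \cite{Ki}, we fix finitely or countably many Dirichlet data
$(f_i)_{i\in I}$ and set
\[
 \|A\|_Y^2:=\sum_{i,j\in I}|\langle Af_i,f_j\rangle|^2 .
\]
We write $A\in Y$ if this sum is finite. The domain $D(F)$ consists of the
conductivities with $F(\gamma)\in Y$. The $f_i$ need not be complete or
orthogonal.

For symmetric operators, the L\"owner order $A\low B$ means that
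$\langle Af,f\rangle\leq\langle Bf,f\rangle$ for all $f$. By the formula for
the derivative, $k_1\leq k_2$ implies $F'[\gamma]k_1\low F'[\gamma]k_2$. The
next lemma is well known.

\begin{lemma}\label{norm}
If $0\low A\low B$, then $\|A\|_Y\leq\|B\|_Y$.
\end{lemma}
\begin{proof}
For finite $J\subset I$, let $A_J:=(\langle Af_i,f_j\rangle)_{i,j\in J}$, and
define $B_J$ likewise. The product of two positive semidefinite matrices has
nonnegative trace, so
\[
 \tr B_J^2-\tr A_J^2=\tr\big((B_J-A_J)(B_J+A_J)\big)\geq0 .
\]
Now take the supremum over $J$.
\end{proof}

For two conductivities we consider the remainder
\[
 B(\gamma_1,\gamma_2):=\Lambda_{\gamma_1}-\Lambda_{\gamma_2}
 -F'[\gamma_1](\gamma_1-\gamma_2).
\]
The left-hand side of \eqref{stc} is $\|B(\gamma,\gd)\|_Y$.

\begin{theorem}\label{energy}
For any conductivities $\gamma_1,\gamma_2$,
\begin{equation}\label{upper}
 0\low B(\gamma_1,\gamma_2)\low
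 F'[\gamma_1]\Big(\tfrac{(\gamma_1-\gamma_2)^2}{\gamma_2}\Big).
\end{equation}
If $\gamma_2\leq\kappa\gamma_1$ for a constant $\kappa$, then
\begin{equation}\label{swap}
 B(\gamma_1,\gamma_2)\low\kappa\,B(\gamma_2,\gamma_1).
\end{equation}
\end{theorem}
\begin{proof}
Fix $f$, and put $u_i:=u_{\gamma_i,f}$ and $w:=u_1-u_2\in H^1_0(\Omega)$. The
definitions and \eqref{weak} for $u_2$ give
\begin{equation}\label{id}
 \langle B(\gamma_1,\gamma_2)f,f\rangle
 =\int_\Omega\gamma_2\big(|\nabla u_1|^2-|\nabla u_2|^2\big)\,dx
 =\int_\Omega\gamma_2|\nabla w|^2\,dx .
\end{equation}
This is nonnegative. Exchanging $\gamma_1$ and $\gamma_2$ changes only the sign
of $w$ and the weight, which proves \eqref{swap}. By \eqref{weak} for $u_2$ and
then for $u_1$,
\begin{equation}\label{test}
 \int_\Omega\gamma_2|\nabla w|^2\,dx
 =\int_\Omega\gamma_2\nabla u_1\cdot\nabla w\,dx
 =\int_\Omega(\gamma_2-\gamma_1)\nabla u_1\cdot\nabla w\,dx .
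\end{equation}
The Cauchy--Schwarz inequality now yields
\[
 \int_\Omega\gamma_2|\nabla w|^2\,dx\leq
 \int_\Omega\frac{(\gamma_1-\gamma_2)^2}{\gamma_2}|\nabla u_1|^2\,dx,
\]
which is the upper bound in \eqref{upper}.
\end{proof}

\begin{remark}\rm
Estimate \eqref{upper} is \cite[Theorem~1]{Ki} without its smallness
assumption. The same computation gives the refinements in
\cite[Theorem~2]{Ki}, which we do not need below. Take $\gamma_1=\gamma$ and
$\gamma_2=\gd$. A divergence-free field $j\in L^2(\Omega)^n$ is orthogonal to
$\nabla w$, so it may be added to $(\gamma_2-\gamma_1)\nabla u_1$ in
\eqref{test}. Hence
\[
 \langle B(\gamma,\gd)f,f\rangle\leq
 \int_\Omega\frac{|h\nabla u_{\gamma,f}-j|^2}{\gd}\,dx .
\]
For the two choices of $j$ made in \cite{Ki}, the right-hand side equals
\[
 \langle F'[\gamma](h^2/\gd)f,f\rangle-2\langle Pf,g\rangle+\langle Qg,g\rangle,
\]
where
\begin{align*}
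 P&=\Lambda_\gamma-\Lambda_{\gd}, & Q&=\Lambda_{\gd}
   &&\text{if } j=\gd\nabla u_{\gd,g},\\
 P&=F'[\gamma](h\gamma/\gd), & Q&=F'[\gamma](\gamma^2/\gd)
   &&\text{if } j=\gamma\nabla u_{\gamma,g}.
\end{align*}
In the first case we used
$\int_\Omega h\nabla u_{\gamma,f}\cdot\nabla u_{\gd,g}\,dx
=\langle(\Lambda_\gamma-\Lambda_{\gd})f,g\rangle$, which follows from
\eqref{weak}. In both cases $Q$ is coercive on $H^{\frac12}(\partial\Omega)/\R$,
and $g=Q^{-1}Pf$ gives
$B(\gamma,\gd)\low F'[\gamma](h^2/\gd)-PQ^{-1}P$.
\end{remark}

\section{Tangential cone conditions}
We now prove the criterion. As in \cite{Ki}, condition \eqref{crit} is
understood with a finite right-hand side, that is, with $F'[\gd]h\in Y$.

\begin{theorem}\label{main}
Let $\gamma,\gd\in D(F)$, $h=\gamma-\gd$, and $\eta>0$. Let $\kappa\geq1$ be a
constant with $\gd\leq\kappa\gamma$. If \eqref{crit} holds with
\begin{equation}\label{const}
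 \theta\leq\ai\,\frac{\eta}{\kappa+\eta},
\end{equation}
then \eqref{stc} holds, and so does \eqref{stc} with $F'[\gd]$ in place of
$F'[\gamma]$. Moreover, \eqref{crit} is satisfied if, for some $C>0$,
\begin{equation}\label{abs}
 \|F'[\gd](|h|)\|_Y\leq C\,\|F'[\gd]h\|_Y<\infty
 \qquad\text{and}\qquad C\,\|h\|_\infty\leq\theta .
\end{equation}
\end{theorem}
\begin{proof}
Put $D:=F(\gamma)-F(\gd)$ and $B^\dagger:=B(\gd,\gamma)=F'[\gd]h-D$. By
\eqref{upper} and $\gamma\geq\ai$, we have
$0\low B^\dagger\low\ai^{-1}F'[\gd](h^2)$. Lemma~\ref{norm}, \eqref{crit}, and
\eqref{const} give
\[
 (\kappa+\eta)\|B^\dagger\|_Y\leq\eta\,\|F'[\gd]h\|_Y
 \leq\eta\,\|B^\dagger\|_Y+\eta\,\|D\|_Y .
\]
The first inequality shows that $\|B^\dagger\|_Y$ is finite, so we may subtract
$\eta\|B^\dagger\|_Y$. With \eqref{swap} and Lemma~\ref{norm} we obtain
\[
 \|B(\gamma,\gd)\|_Y\leq\kappa\,\|B^\dagger\|_Y\leq\eta\,\|D\|_Y .
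\]
Since $\kappa\geq1$, both cone conditions follow. The last assertion follows
from $0\leq h^2\leq\|h\|_\infty|h|$ and Lemma~\ref{norm}.
\end{proof}

If $\|h/\gamma\|_\infty<1$, then $\gd=\gamma-h\leq2\gamma$, and we may take
$\kappa=2$. Since $\eta/(4+\eta)<\eta/(2+\eta)$, Theorem~\ref{main} contains
\cite[Theorem~5]{Ki}.

\begin{remark}\rm
The second condition in \eqref{abs} is printed in \cite{Ki} as
$\|h\|_\infty\leq C\theta$. This is a misprint, and the proof given there leads
to \eqref{abs}. With a single nonconstant datum, $h\equiv2\theta>0$ and $C=2$
satisfy the printed conditions but violate \eqref{crit}.
\end{remark}

The main application in \cite{Ki} concerns ordered conductivities. There
\eqref{abs} holds with $C=1$, and \cite[Corollary~2]{Ki} obtains \eqref{stc} for
$\|h\|_\infty\leq\ai\,\eta/(4+\eta)$. A larger radius comes directly from
\eqref{upper}. A related one-sided estimate is used in \cite{Ha26} for
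discretized problems.

\begin{corollary}
Let $\gamma,\gd\in D(F)$ satisfy $\gamma\geq\gd$ a.e.\ or $\gamma\leq\gd$ a.e.
If $\|h\|_\infty\leq\ai\,\eta$, then \eqref{stc} holds.
\end{corollary}
\begin{proof}
Let $B:=B(\gamma,\gd)$ and $D:=F(\gamma)-F(\gd)$, so that $F'[\gamma]h=D-B$. If
$h\geq0$, then $h^2/\gd\leq\eta h$, and \eqref{upper} gives
$0\low B\low\eta(D-B)\low\eta D$. If $h\leq0$, then
$(1+\eta)|h|\leq\eta(\gamma+|h|)=\eta\gd$. Thus
$(1+\eta)h^2/\gd\leq-\eta h$, and \eqref{upper} gives
$(1+\eta)B\low\eta(B-D)$, that is, $0\low B\low-\eta D$. In both cases
Lemma~\ref{norm} applies.
\end{proof}

Finally, we show that \eqref{const} cannot be relaxed in the generality of
Theorem~\ref{main}.

\begin{proposition}\label{sharp}
Let $n\geq2$, $\Omega=\{1<|x|<2\}$, $\ai=1$, $\aii=\kappa>1$, $\eta>0$, and
$\theta>\eta/(\kappa+\eta)$. For a suitable single Dirichlet datum, there are
$\gamma,\gd\in D(F)$ with $\gd\leq\kappa\gamma$ that satisfy \eqref{crit} and
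violate \eqref{stc}. If $\kappa<2$, they also satisfy
$\|h/\gamma\|_\infty<1$ and $\|h/\gd\|_\infty<1$.
\end{proposition}
\begin{proof}
Let $s$ be the radial harmonic function with $s=0$ on $|x|=1$ and $s=1$ on
$|x|=2$. Let $f$ be the positive multiple of its trace with
$\langle\Lambda_1f,f\rangle=1$. For radial $\gamma$, the potential is a
function of $s$ with $\gamma\,du/ds$ constant. Hence, for radial $k$,
\[
 \langle\Lambda_\gamma f,f\rangle=\lambda_\gamma
 :=\Big(\int_0^1\frac{ds}{\gamma}\Big)^{-1},\qquad
 \langle(F'[\gamma]k)f,f\rangle=\lambda_\gamma^2\int_0^1\frac{k}{\gamma^2}\,ds .
\]
Put $q:=(1-1/\kappa)^2$. For $d=\kappa q/\eta$ we have
$q/(q+d)=\eta/(\kappa+\eta)$, so a slightly smaller $d>0$ satisfies
\begin{equation}\label{choice}
 \frac{q}{q+d}<\theta,\qquad\frac{\kappa q}{d}>\eta .
\end{equation}
With $c:=d+1-1/\kappa$ and small $\varepsilon>0$, define
\[
 (\gd,\gamma):=(\kappa,1)\quad\text{for }s<\varepsilon,\qquad
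 (\gd,\gamma):=(1,1+c\varepsilon)\quad\text{for }s\geq\varepsilon .
\]
These conductivities take values in $[1,\kappa]$, so $\gd\leq\kappa\gamma$ and
$|h|\leq\kappa-1$. The latter proves the last assertion. Both $\lambda_\gamma$
and $\lambda_{\gd}$ are $1+O(\varepsilon)$. Identifying each operator $A$ with
the number $\langle Af,f\rangle$, we find, up to errors $O(\varepsilon^2)$,
\begin{align*}
 F'[\gd](h^2)&=q\,\varepsilon, & F'[\gd]h&=(d+q)\,\varepsilon,\\
 F(\gamma)-F(\gd)&=d\,\varepsilon, & F'[\gamma]h&=(d-\kappa q)\,\varepsilon .
\end{align*}
Thus $B(\gamma,\gd)=\kappa q\,\varepsilon+O(\varepsilon^2)$. By \eqref{choice},
for small $\varepsilon$ condition \eqref{crit} holds and \eqref{stc} fails.
\end{proof}

\begin{remark}\rm
Letting $\kappa\uparrow2$ in Proposition~\ref{sharp} shows that
$\ai\,\eta/(2+\eta)$ is the optimal threshold under the hypotheses of
\cite[Theorem~5]{Ki}. The loss in the original constant can be read off from
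\eqref{id}. With $B=B(\gamma,\gd)$ and $B^\dagger=B(\gd,\gamma)$, the difference
of derivatives estimated in \cite[Lemma~3]{Ki} is
$F'[\gd]h-F'[\gamma]h=B+B^\dagger$. In effect, the original proof therefore
bounds $\|B\|_Y$ by $\|B+B^\dagger\|_Y+\|B^\dagger\|_Y$, which adds
$B^\dagger$ twice. The comparison \eqref{swap} avoids this detour.
\end{remark}

\end{document}
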